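\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the Lieb--Thirring inequalities\\ for complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Both bounds of Frank, Laptev, Lieb and Seiringer on eigenvalue sums for complex
potentials are obtained from one comparison with one self-adjoint operator. The
constant for eigenvalues outside a cone is more than halved, and the same
comparison extends that bound from $\gamma\geq1$ to $\gamma>\frac12$.
\end{abstract}

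\section{Introduction}

This note asks how much is needed to prove the main theorem of Frank, Laptev,
Lieb and Seiringer \cite[Theorem 1]{FLLS} on the operator
\begin{equation*}
H=-\Delta+V(x)\qquad\text{in } L^2(\R^d)
\end{equation*}
with complex $V$. That theorem bounds sums of powers $\gamma\geq1$ of the real
parts of the eigenvalues in the left half-plane, and of the moduli of the
eigenvalues outside a cone around the positive axis.

The original proof uses Slater determinants and the variational principle for $N$
fermions when $\gamma=1$, and the Aizenman--Lieb integration \cite{AL} when
$\gamma>1$. Golinskii and Kupin \cite{GK}, working with Jacobi matrices, and
Bruneau and Ouhabaz \cite{BO} replaced the $N$-particle argument by a Schur basis
and Ky Fan's principle. The shortest treatment of the half-plane bound known to us
is that of Demuth, Hansmann and Katriel \cite[Section 5]{DHK}, which follows
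Hansmann \cite{H} in estimating the diagonal entries in a Schur basis by a
Schatten norm. All these arguments give a bound for a half-plane. To reach the
exterior of a cone one needs a second stage: the eigenvalues are split by the sign
of their imaginary parts, the half-plane bound is applied to two differently
tilted operators, and the results are added.

We show that this second stage can be dropped. The modulus of the imaginary part
can be moved inside the integral that expresses an eigenvalue. Eigenvalues on both
sides of the real axis are then compared with the \emph{same} real potential,
$\Re V-\beta|\Im V|$, and one chain of inequalities proves the whole theorem. The
use of a Schur basis and of convexity is taken from the papers above, and for
$\beta=0$ our argument is essentially that of \cite{DHK}. The new point is that
the cone takes no more work than the half-plane.

All that we require of $H$ is that every $\psi$ in its domain belongs to
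$H^1(\R^d)$, makes $V|\psi|^2$ integrable, and satisfies
\begin{equation}\label{form}
(\psi,H\psi)=\int_{\R^d}\left(|\nabla\psi|^2+V|\psi|^2\right)dx .
\end{equation}
This holds for the usual definition of $H$ by a quadratic form. The eigenvalues
$\lambda_j$ of $H$ in $\C\setminus[0,\infty)$ are listed with algebraic
multiplicity. That is, $\lambda$ is repeated as often as the dimension of its
generalized eigenspace $\bigcup_k\ker(H-\lambda)^k$, which we do not assume to be
finite.

As in \cite{FLLS}, the input is the Lieb--Thirring inequality for real potentials
\cite{LT,FLW}, which we need only for $\gamma>\frac12$. Write
$t_-=\max\{-t,0\}$. If $d\geq1$ and $0\leq W\in L^{\gamma+d/2}(\R^d)$, then
$-\Delta-W$ is self-adjoint and bounded below, with form domain $H^1(\R^d)$, and
\begin{equation}\label{lt}
\Tr(-\Delta-W)_-^\gamma\leq L_{\gamma,d}\int_{\R^d}W^{\gamma+d/2}\,dx .
\end{equation}
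Throughout, $L_{\gamma,d}$ is the best constant in \eqref{lt}.

\begin{thm}[Eigenvalue sums for $\gamma\geq1$]\label{main}
Let $d\geq1$ and $\gamma\geq1$.
\begin{enumerate}
\item The eigenvalues in the left half-plane satisfy
\begin{equation}\label{half}
\sum_{\Re\lambda_j<0}(-\Re\lambda_j)^\gamma
\leq L_{\gamma,d}\int_{\R^d}(\Re V)_-^{\gamma+d/2}\,dx .
\end{equation}
\item Let $\varkappa>0$ and $\beta=1+2/\varkappa$. Then
\begin{equation}\label{cone}
\sum_{|\Im\lambda_j|\geq\varkappa\Re\lambda_j}|\lambda_j|^\gamma
\leq(1+\beta^2)^{\gamma/2+d/4}\,L_{\gamma,d}\int_{\R^d}|V|^{\gamma+d/2}\,dx .
\end{equation}
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1]{FLLS}, where \eqref{half} is the same and
\eqref{cone} has the larger factor $2\,(2\beta^2)^{\gamma/2+d/4}$ in front of
$L_{\gamma,d}$. Letting $\varkappa\to\infty$ gives the following bound, with half
the constant of \cite[Corollary 1]{FLLS}.

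\begin{cor}
For $d\geq1$ and $\gamma\geq1$,
\begin{equation*}
\sum_{\Re\lambda_j\leq0}|\lambda_j|^\gamma
\leq2^{\gamma/2+d/4}\,L_{\gamma,d}\int_{\R^d}|V|^{\gamma+d/2}\,dx .
\end{equation*}
\end{cor}

\begin{rem}
The proof uses only that the kinetic energy is real and obeys a bound like
\eqref{lt}. It therefore covers the magnetic and relativistic operators mentioned
in \cite{FLLS}, with the corresponding constants and exponents. For \eqref{half},
only the real part of \eqref{form} is used.
\end{rem}

In \cite{FLLS} it was conjectured that the restriction $\gamma\geq1$ is
unnecessary. Comparison with the real part of $H$ alone cannot show this, because
of an example of Bony recorded in \cite{BO}. An early version of \cite{BP}
announced bounds for $\gamma<1$, but that preprint has since been recast as a
counterexample, and we know of no other proof in this range. Our comparison
controls the imaginary part as well, and this gives a part of the conjecture.

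\begin{thm}[Eigenvalue sums for $\gamma<1$]\label{small}
Let $d\geq1$, $\frac12<\gamma<1$ and $\varkappa>0$. There is a constant $C$,
depending only on $d$, $\gamma$ and $\varkappa$, such that
\begin{equation*}
\sum_{|\Im\lambda_j|\geq\varkappa\Re\lambda_j}|\lambda_j|^\gamma
\leq C\int_{\R^d}|V|^{\gamma+d/2}\,dx .
\end{equation*}
\end{thm}

\begin{rem}
Theorem \ref{small} is a supplement and plays no role in the proof of
Theorem~\ref{main}. Its constant is larger than the expression in \eqref{cone}. We
prove nothing about $\gamma\leq\frac12$, or about \eqref{half} for $\gamma<1$.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{secmain}

The two parts of the theorem are cases of one inequality.

\begin{lem}\label{core}
For $\beta\geq0$ and $\gamma\geq1$,
\begin{equation}\label{beta}
\sum_j\bigl(\Re\lambda_j-\beta|\Im\lambda_j|\bigr)_-^\gamma
\leq L_{\gamma,d}\int_{\R^d}\bigl(\Re V-\beta|\Im V|\bigr)_-^{\gamma+d/2}\,dx .
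\end{equation}
\end{lem}

\begin{proof}
Put $W=(\Re V-\beta|\Im V|)_-$, which we may assume to lie in $L^{\gamma+d/2}$,
and let $B=(-\Delta-W)_-\geq0$. For $\varphi$ in the domain of $H$, \eqref{form}
gives $|\Im(\varphi,H\varphi)|\leq\int|\Im V|\,|\varphi|^2\,dx$, and hence
\begin{equation}\label{key}
\Re(\varphi,H\varphi)-\beta\,|\Im(\varphi,H\varphi)|
\geq\int_{\R^d}\left(|\nabla\varphi|^2-W|\varphi|^2\right)dx
\geq-(\varphi,B\varphi).
\end{equation}

It suffices to treat a finite part $\lambda_1,\dots,\lambda_N$ of the list. Choose
corresponding linearly independent generalized eigenvectors. Each is annihilated
by a polynomial in $H$, so they generate a finite-dimensional $H$-invariant
subspace $M$ of the domain. By Schur's theorem, $H|_M$ is triangular in some
orthonormal basis, with its eigenvalues on the diagonal. Thus there are
orthonormal $\varphi_1,\dots,\varphi_N$ with $(\varphi_j,H\varphi_j)=\lambda_j$.
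Now
\begin{equation*}
\sum_{j=1}^N\bigl(\Re\lambda_j-\beta|\Im\lambda_j|\bigr)_-^\gamma
\leq\sum_{j=1}^N(\varphi_j,B\varphi_j)^\gamma
\leq\sum_{j=1}^N(\varphi_j,B^\gamma\varphi_j)
\leq\Tr B^\gamma ,
\end{equation*}
by \eqref{key}, by Jensen's inequality for the spectral measure of $B$ in the
state $\varphi_j$, and by orthonormality. Apply \eqref{lt} to the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $\beta=0$ of \eqref{beta} is \eqref{half}. Now take
$\beta=1+2/\varkappa$. If $|\Im\lambda|\geq\varkappa\Re\lambda$, then
\begin{equation*}
|\lambda|+\Re\lambda\leq|\Im\lambda|+2\max\{\Re\lambda,0\}\leq\beta|\Im\lambda| ,
\end{equation*}
that is, $|\lambda|\leq(\Re\lambda-\beta|\Im\lambda|)_-$. Since
$(\Re V-\beta|\Im V|)_-\leq\sqrt{1+\beta^2}\,|V|$, \eqref{beta} implies
\eqref{cone}.
\end{proof}

\begin{rem}
For real $V$, \eqref{beta} reduces to the Lieb--Thirring inequality, so its
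constant is optimal for every $\beta$. The left side of \eqref{beta} also occurs
in \cite{FLLS}, and its analogue in \cite{GK}. There it is bounded by a sum of two
terms, one for each of the potentials $\Re V\pm\beta\Im V$.
\end{rem}

\section{Proof of Theorem \ref{small}}

Inequality \eqref{key} says that adding $B$ moves the numerical range of $H$ into
a cone, which is narrow when $\beta$ is large. In place of Jensen's inequality we
now estimate the determinant of this perturbation and integrate along two rays.
Perturbation determinants are a standard tool for such problems, see \cite{DHK},
and the ray integrals are classical in the theory of entire functions \cite{Le}.

Fix $\theta>0$ with $3\theta\leq\arctan\varkappa$ and $4\theta\leq2\pi-\pi/\gamma$.
This is possible because $\gamma>\frac12$. Set $\beta=\cot\theta$ and
\begin{equation*}
K=\{z:\beta|\Im z|\leq\Re z\}=\{re^{i\omega}:r\geq0,\ |\omega|\leq\theta\}.
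\end{equation*}
We may assume that $V\in L^{\gamma+d/2}$. Take finitely many of the eigenvalues to
be summed, $\lambda_1,\dots,\lambda_N$, and define $W$, $B$ and $M$ as in
Section~\ref{secmain}. Let $A=H|_M$, let $F$ be the compression of $B$ to $M$, and
denote the eigenvalues of $A$, $A+F$ and $F$ by $\nu_k$, $\mu_k$ and $f_k$,
respectively. The $\lambda_j$ are among the $\nu_k$. The min-max principle,
\eqref{lt} and $W\leq|V|/\sin\theta$ give
\begin{equation}\label{fk}
\sum_kf_k^\gamma\leq\Tr B^\gamma
\leq\frac{L_{\gamma,d}}{(\sin\theta)^{\gamma+d/2}}\int_{\R^d}|V|^{\gamma+d/2}\,dx .
\end{equation}

By \eqref{key}, whose proof did not use $\gamma\geq1$, the numerical range of
$A+F$ lies in $K$. Hence $\mu_k\in K$, and for $z=re^{i\alpha}$ with $r>0$ and
$2\theta\leq\alpha\leq2\pi-2\theta$,
\begin{equation*}
\|(A+F-z)^{-1}\|\leq\dist(z,K)^{-1}\leq(r\sin\theta)^{-1}.
\end{equation*}
In an orthonormal eigenbasis of $F$, the $k$-th row of $1-F(A+F-z)^{-1}$ therefore
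has length at most $1+f_k/(r\sin\theta)$. By Hadamard's inequality,
\begin{equation}\label{det}
\prod_k\frac{|1-\nu_k/z|}{|1-\mu_k/z|}
=\left|\det\left(1-F(A+F-z)^{-1}\right)\right|
\leq\prod_k\left(1+\frac{f_k}{r\sin\theta}\right).
\end{equation}

For $0<\gamma<1$ and $w=|w|e^{i\omega}$ with $|\omega|\leq\pi$, one has
\begin{equation}\label{mellin}
\frac{\gamma\sin\pi\gamma}{\pi}\int_0^\infty\log\left|1+\frac wr\right|r^{\gamma-1}\,dr
=|w|^\gamma\cos\gamma\omega=:P(w).
\end{equation}
Indeed, for $w>0$ an integration by parts and Euler's beta integral give
$\int_0^\infty\log(1+w/r)\,r^{\gamma-1}dr=\pi w^\gamma/(\gamma\sin\pi\gamma)$.
This extends analytically to $|\omega|<\pi$, and its real part extends to
$|\omega|=\pi$ by monotone convergence. Taking logarithms in \eqref{det} and
integrating as in \eqref{mellin}, we find
\begin{equation}\label{ray}
\sum_kP(-e^{-i\alpha}\nu_k)-\sum_kP(-e^{-i\alpha}\mu_k)
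\leq(\sin\theta)^{-\gamma}\sum_kf_k^\gamma .
\end{equation}

We add \eqref{ray} for $\alpha=2\theta$ and $\alpha'=2\theta+\pi/\gamma$. Both
angles are admissible by the choice of $\theta$. If
$\zeta=|\zeta|e^{i(2\theta+t)}$ with $0\leq t<2\pi$, then
\begin{align*}
P(-e^{-i\alpha}\zeta)&=|\zeta|^\gamma\cos\gamma(t-\pi),\\
P(-e^{-i\alpha'}\zeta)&=
\begin{cases}
-|\zeta|^\gamma\cos\gamma(t+\pi)&\text{if } t\leq\pi/\gamma,\\
-|\zeta|^\gamma\cos\gamma(t-\pi)&\text{if } t\geq\pi/\gamma.
\end{cases}
\end{align*}
The sum of the two is $2|\zeta|^\gamma\sin\pi\gamma\,\sin\gamma t$ for
$t\leq\pi/\gamma$ and zero otherwise, so it is never negative. It vanishes on $K$,
where $t\geq2\pi-3\theta\geq\pi/\gamma$, so the $\mu_k$ drop out. Each $\lambda_j$
with $\Im\lambda_j\geq0$ has $\theta\leq t\leq\pi-2\theta$, and thus
$\sin\gamma t\geq\sin\gamma\theta$. Consequently
\begin{equation*}
\sin\pi\gamma\,\sin\gamma\theta\sum_{j\leq N,\ \Im\lambda_j\geq0}|\lambda_j|^\gamma
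\leq(\sin\theta)^{-\gamma}\sum_kf_k^\gamma .
\end{equation*}
The numerical range of $A^*+F$ also lies in $K$, so the same bound holds for the
$\lambda_j$ with $\Im\lambda_j<0$. Together with \eqref{fk}, this proves the
theorem with
\begin{equation*}
C=\frac{2L_{\gamma,d}}{\sin\pi\gamma\,\sin\gamma\theta\,(\sin\theta)^{2\gamma+d/2}}\,.
\tag*{\qedsymbol}
\end{equation*}

\end{document}
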